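\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ph}{\widehat{\mathbb{P}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
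\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The sharp tube property of the Coulomb functional]
{The sharp tube property of the Coulomb functional of Brownian occupation measures:\\ exact rate, optimal width and optimal norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider three-dimensional Brownian motion weighted by $\exp\{tH(L_t)\}$, where $H(L_t)$ is the Coulomb energy of its normalized occupation measure. Let $D_t$ be the uniform distance between the Coulomb functional of $L_t$ and those of the Pekar maximizers. K\"onig and Mukherjee proved that $\{D_t>\eps\}$ has exponentially small probability for fixed $\eps$. We show that this probability is $\exp\{-(1+o(1))t\kappa(\eps)\}$ in the whole range $t\eps^2\to\infty$, where $\kappa$ is a continuous function given by a variational formula, and that $\sqrt t\,D_t$ has an explicit limit law. We then prove the tube property in the log-Lipschitz norm, with matching upper and lower bounds for all $t\geq 1$ and $\eps>0$. No stronger modulus of continuity is possible: we find the exact modulus of the Coulomb functional, with a constant determined by the eigenvalue problem of an electric dipole.
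\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

\noindent A Brownian path in $\R^3$ that is rewarded by the Coulomb energy of its own occupation measure is the mean-field model of the strongly coupled polaron. K\"onig and Mukherjee \cite{KM17} showed that the potential generated by such a path is very likely to be uniformly close to a translate of one deterministic profile. This \emph{uniform tube property} raises three questions. How unlikely is it to leave the tube? How thin can the tube be? In how strong a norm can its width be measured? This paper answers all three.

Section~\ref{sec-model} introduces the model and Section~\ref{sec-earlier} describes earlier work. The new results are stated in Section~\ref{sec-results}, and Section~\ref{sec-review} collects the known facts used in their proofs.

\subsection{The transformed path measure}\label{sec-model}
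Let $W$ be a Brownian motion in $\R^3$, started at $x$ under $\P_x$, and let $\P=\P_0$. We identify densities with measures and write $\nu(f)=\int f\,\d\nu$. The \emph{Coulomb functional} and the \emph{Coulomb energy} of a (signed) measure $\nu$ are
$$
(\Lambda\nu)(x)=\int\frac{\nu(\d y)}{|x-y|},\qquad H(\nu)=\nu(\Lambda\nu).
$$
Put $L_t=\frac1t\int_0^t\delta_{W_s}\,\d s$ and $\Lambda_t=\Lambda L_t$. The object of study is the path measure
$$
\d\Ph_t=\frac1{Z_t}\,\e^{tH(L_t)}\,\d\P,\qquad Z_t=\E\big[\e^{tH(L_t)}\big].
$$

\subsection{Existing results}\label{sec-earlier}
For a probability measure $\mu$, let $I(\mu)=\frac12\|\nabla\psi\|_2^2$ if $\mu=\psi^2$ with $\psi\in H^1(\R^3)$, and $I(\mu)=\infty$ otherwise. This functional is convex. Donsker and Varadhan \cite{DV83} proved
\begin{equation}\label{rho}
\lim_{t\to\infty}\frac1t\log Z_t=\rho:=\sup_\mu\{H(\mu)-I(\mu)\}.
\end{equation}
By a theorem of Lieb \cite{L77}, the maximizers are the translates $\psi_w^2=\psi_0^2(\cdot-w)$ of a single measure $\mu_0=\psi_0^2$, with $\psi_0$ smooth, positive and radial. We write
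$$
U=\Lambda\psi_0^2,\qquad U_w=U(\cdot-w),\qquad J(\mu)=\rho-H(\mu)+I(\mu)\quad\text{if }I(\mu)<\infty .
$$

A lattice version of $\Ph_t$ was analyzed by Bolthausen and Schmock \cite{BS97}. In the continuum, Mukherjee and Varadhan \cite{MV16} showed that $L_t$ concentrates near the maximizers in the weak topology. For functions $g$ on $\R^3$ let
$$
D(g)=\inf_{w\in\R^3}\|g-U_w\|_\infty,\qquad\text{and put}\quad D_t=D(\Lambda_t).
$$
The main theorem of \cite{KM17} states that
\begin{equation}\label{KM}
\limsup_{t\to\infty}\frac1t\log\Ph_t\{D_t>\eps\}<0\qquad\text{for every fixed }\eps>0.
\end{equation}
Its proof rests on a H\"older estimate for $\Lambda_t$, and the exact modulus of continuity of $\Lambda_t$ is mentioned there as a possible refinement. Using \eqref{KM}, Bolthausen, K\"onig and Mukherjee \cite{BKM17} identified the limit law of $L_t$. Later work treats the polaron measure itself \cite{MV20}, and tube properties for the Swiss cheese problem \cite{EP23} and for paths with large intersections \cite{P26}. The tubes in these papers have fixed width. We are not aware of a published improvement of \eqref{KM}.

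Finer results exist for smooth mean-field interactions whose set of maximizers is compact. See \cite{B86,KT91,BDT95} for Laplace approximations and \cite{EZ03} for moderate deviations. In our model the interaction is singular, and neither the state space nor the set of maximizers is compact.

\subsection{Our results: the sharp tube property and the regularity of $\Lambda_t$}\label{sec-results}
The cost of leaving the tube of width $\eps$ will be
$$
\kappa(\eps)=\inf\big\{J(\mu)\colon I(\mu)<\infty,\ D(\Lambda\mu)>\eps\big\}.
$$
Thin tubes are governed by the second order term $\mathcal J$ of $J$ at $\psi_0$. For real $\phi\in H^1(\R^3)$ let
$$
\mathcal E(\phi)=\frac12\|\nabla\phi\|_2^2+\int(3\rho-2U)\phi^2,\qquad \mathcal J(\phi)=\mathcal E(\phi)-H(2\psi_0\phi).
$$
On $\V_0=\{\phi\in H^1\colon\int\psi_0\phi=0,\ \int\psi_0\phi\,\nabla U=0\}$, the expression $(2\mathcal J)^{1/2}$ is a Hilbert norm equivalent to that of $H^1$, see Section~\ref{sec-review}. Take an orthonormal basis $(e_i)$ for this norm and independent standard normal variables $(\sfg_i)$, and define
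$$
G=\sum_i\sfg_i\,\Lambda(2\psi_0e_i),\qquad N(g)=\inf_{a\in\R^3}\|g-a\cdot\nabla U\|_\infty,\qquad
\sigma=\sup_{\phi\in\V_0,\ 2\mathcal J(\phi)\le1}N\big(\Lambda(2\psi_0\phi)\big).
$$
The series converges by Lemma~\ref{remainder}. The seminorm $N$ is the distance from the tangent space of $\{U_w\colon w\in\R^3\}$ at $U$, and $0<\sigma<\infty$. Our first main result describes $D_t$ on every scale.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] The function $\kappa\colon(0,\infty)\to(0,\infty)$ is continuous, and uniformly in $t\ge1$ and $\eps>0$,
$$
\log\Ph_t\{D_t>\eps\}=-(1+o(1))\,t\,\kappa(\eps)\qquad\text{as }t\eps^2\to\infty .
$$
\item[(ii)] $\kappa(\eps)\sim\eps^2/(2\sigma^2)$ as $\eps\to0$, and $\kappa(\eps)\sim\eps^2/2$ as $\eps\to\infty$.
\item[(iii)] Under $\Ph_t$, the variable $\sqrt t\,D_t$ converges in distribution to $N(G)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

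In particular, the $\limsup$ in \eqref{KM} is a limit for every $\eps$ and equals $-\kappa(\eps)$. The following consequence shows that a tube of width $\eps_t$ contains $\Lambda_t$ with probability tending to one if and only if $\sqrt t\,\eps_t\to\infty$.

\begin{cor}\label{gauss}
There are $c,C\in(0,\infty)$ such that, for all $t\ge1$ and $\eps>0$,
$$
c\,\e^{-Ct\eps^2}\le\Ph_t\{D_t>\eps\}\le C\e^{-ct\eps^2}.
$$
\end{cor}

Next we strengthen the norm. With $\omega(r)=r\log(\e/r)$ and $0<\delta\leq 1$, let
$$
[g]_\delta=\sup_{0<|x-y|\le\delta}\frac{|g(x)-g(y)|}{\omega(|x-y|)},\qquad\|g\|_*=\|g\|_\infty+[g]_1 .
$$
This log-Lipschitz norm dominates all H\"older norms of index less than one. Define $D^*,D^*_t,\kappa^*,N^*$ and $\sigma_*$ as above, with $\|\cdot\|_*$ in place of $\|\cdot\|_\infty$.

Let $\lambda(\theta)$ be the largest eigenvalue of $\frac12\Delta_{S^2}+\theta z_3$ on the unit sphere $S^2$, and define $\theta_c>0$ by $\lambda(\theta_c)=\frac18$. The number $\theta_c\approx0.6393$ is the critical moment above which an electric dipole binds an electron \cite{FT47,LL67}.

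\begin{theorem}\label{loglip}
There are $c,C\in(0,\infty)$ such that, for all $t\ge1$ and $\eps>0$,
\begin{equation}\label{bennett}
c\,\e^{-Ct\eps\log(1+\eps)}\le\Ph_t\{D^*_t>\eps\}\le C\e^{-ct\eps\log(1+\eps)} .
\end{equation}
Moreover, $\sqrt t\,D_t^*$ converges in distribution to $N^*(G)$, and
$$
-\log\Ph_t\{D_t^*>\eps\}\sim
\begin{cases}
t\eps^2/(2\sigma_*^2)&\text{if }\eps\to0\text{ and }t\eps^2\to\infty,\\
t\,\kappa^*(\eps)&\text{if }t\to\infty\text{ and }\eps\text{ is a fixed continuity point of }\kappa^*,\\
\frac12\theta_c\,t\,\eps\log\eps&\text{if }\eps\to\infty\text{ and }t\ge1 .
\end{cases}
$$
\end{theorem}

The monotone function $\kappa^*$ has at most countably many jumps. Unlike for $\kappa$, we do not prove that it has none.

The choice of the norm $\|\cdot\|_*$ is explained by the following analogue of L\'evy's modulus of continuity.

\begin{theorem}\label{modulus}
For every $t>0$, almost surely under $\P$ and under $\Ph_t$,
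$$
\lim_{r\to0}\ \sup_{|x-y|\le r}\frac{|\Lambda_t(x)-\Lambda_t(y)|}{r\log(1/r)}=\frac\gamma t,\qquad\text{where}\quad
\gamma=\min_{0<\theta\le\theta_c}\frac{3-\sqrt{1-8\lambda(\theta)}}{\theta}.
$$
\end{theorem}

\begin{remark}
Replace $\omega$ by any positive nondecreasing function $\tilde\omega$ on $(0,1]$. If $\tilde\omega\ge c\,\omega$ for some $c>0$, the tube property holds in the resulting norm by Theorem~\ref{loglip}. Otherwise Theorem~\ref{modulus} shows that almost surely $\Lambda_t-U_w$ has infinite norm for every $w$. So $\omega$ is the best possible modulus.
\end{remark}

\begin{remark}
The proofs use neither \eqref{KM} nor the compactification of \cite{MV16}, but several of their ideas come from elsewhere. Passing to a strong norm by means of a super-exponential regularity estimate is the strategy of \cite{KM17}. The separation of the dipole equation in spheroidal coordinates is classical \cite{FT47,LL67}. Theorem~\ref{modulus} is in the spirit of the results on thick points in \cite{DPRZ00}, and tails of Riesz potentials related to \eqref{tailsup} below were studied in \cite{BCR09}. Section~\ref{sec-thin} follows the scheme of Bolthausen \cite{B86}, a change of measure followed by uniform integrability of a quadratic remainder. It uses a Bernstein inequality of the type found in \cite{Lz01,GGW14}, and it removes the translations by the Faddeev--Popov device from physics.
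\end{remark}

\subsection{Review: the Pekar functional and its stability}\label{sec-review}
From now on $c$ and $C$ are positive constants that may change from line to line, $B_r(x)$ is an open ball, and $B_r=B_r(0)$.

Let $\mu^\tau$ be the image of $\mu$ under $x\mapsto x/\tau$. Then
$$
\Lambda\mu^\tau(x)=\tau\,\Lambda\mu(\tau x),\qquad H(\mu^\tau)=\tau H(\mu),\qquad I(\mu^\tau)=\tau^2I(\mu).
$$
Hence $H(\mu_0)=2I(\mu_0)=2\rho>0$ and $J(\mu_0^\tau)=\rho(\tau-1)^2$. Since $D(\Lambda\mu_0^\tau)\ge(\tau-1)U(0)$, we get
\begin{equation}\label{kappaup}
\kappa^*(\eps)\le\kappa(\eps)\le\rho\,\eps^2/U(0)^2 .
\end{equation}

The Euler--Lagrange equation of \eqref{rho} is $\mathcal A\psi_0=0$, where $\mathcal A=\frac12\Delta+2U-3\rho$. Since $U$ vanishes at infinity, standard facts on Schr\"odinger operators apply. The function $\psi_0$ and its derivatives decay exponentially, $\psi_0(x)\ge c\,\e^{-C|x|}$, and $\mathcal A$ has a spectral gap below its top eigenvalue $0$. Thus $\|\phi\|_\V^2=2\mathcal E(\phi)$ defines a norm equivalent to the $H^1$ norm on $\V=\{\phi\in H^1\colon\int\psi_0\phi=0\}$.

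All derivatives of $U$ are bounded. As a function of $r=|x|$, it satisfies $U'(r)<0$ for $r>0$, and $rU(r)$ increases to $1$, by Newton's theorem. In particular
\begin{equation}\label{Ushift}
\|U_w-U\|_\infty\ge c\min\{|w|,1\},\qquad\|U_w-U+w\cdot\nabla U\|_*\le C|w|^2 .
\end{equation}

We shall often use the kernels
$$
k_x(z)=\frac1{|z-x|},\qquad f_{x,y}=\frac{k_x-k_y}{|x-y|},\qquad\text{which satisfy}\quad|f_{x,y}|\le k_xk_y .
$$
Recall Hardy's inequality $\|k_x\phi\|_2\le2\|\nabla\phi\|_2$, and the inequality $\int k_x\phi^2\le\|\phi\|_2\|\nabla\phi\|_2$, which is an equality for $\phi(z)=\e^{-c|z-x|}$. They give
\begin{equation}\label{hardy}
\|\Lambda\mu\|_\infty\le\sqrt{2I(\mu)},\qquad\Lip(\Lambda\mu)\le8I(\mu),\qquad\|\Lambda(\phi\phi')\|_*\le C\|\phi\|_{H^1}\|\phi'\|_{H^1}.
\end{equation}

The main analytic input is the following estimate, which rests on the non-degeneracy theorem of Lenzmann \cite{Le09}.

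\begin{theorem}[\cite{FRS21}, Lemma 2.6]\label{stability}
There is $c>0$ such that, for all real $\psi\in H^1(\R^3)$ with $\|\psi\|_2=1$,
$$
\rho-H(\psi^2)+\tfrac12\|\nabla\psi\|_2^2\ \ge\ c\inf_{w\in\R^3,\,\pm}\|\psi\pm\psi_w\|_{H^1}^2 .
$$
\end{theorem}

Together with \eqref{hardy}, this yields $D^*(\Lambda\mu)\le C(J(\mu)^{1/2}+J(\mu))$, so that $\kappa\ge\kappa^*>0$. The left-hand side in Theorem~\ref{stability} equals $\mathcal E(\psi)-H(\psi^2-\psi_0^2)$. Expanding it at $\psi_0$ gives
\begin{equation}\label{hessian}
\mathcal J(\phi)\ge c\,\dist_{H^1}(\phi,\mathcal T)^2\quad\text{for }\phi\in\V,\qquad\text{where }\mathcal T=\operatorname{span}\{\partial_1\psi_0,\partial_2\psi_0,\partial_3\psi_0\},
\end{equation}
and $\mathcal J=0$ on $\mathcal T$ by shift-invariance. By symmetry, $\int\partial_iU\,\partial_j\psi_0^2=c_0^{-2}\delta_{ij}$ with $c_0=H(\partial_1\psi_0^2)^{-1/2}$. Therefore $\V=\mathcal T\oplus\V_0$, and $\mathcal J$ is coercive on $\V_0$.

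We also need two facts about Brownian motion. The first is the lower bound of Donsker and Varadhan \cite{DV75}: $\liminf_t\frac1t\log\P\{L_t\in O\}\ge-\inf_OI$ for weakly open sets $O$. The second is that almost surely $\sup_xL_t(B_r(x))=O(r^2\log\frac1r)$ as $r\to0$, see \cite{DPRZ00}. As $|k_x-k_y|\le|x-y|^{1/2}(k_x^{3/2}+k_y^{3/2})$, it follows that $\Lambda_t$ is almost surely bounded and H\"older continuous of index $\frac12$.

\section{Dipole estimates: Proof of Theorem \ref{modulus}}\label{sec-dipole}

\noindent The function $\lambda$ is analytic, even, convex and unbounded, with $\lambda(0)=0$. So $\lambda'>0$ on $(0,\infty)$. The positive normalized eigenfunction is a smooth function $\Phi_\theta(z_3)$, and $\lambda'(\theta)=\int_{S^2}z_3\Phi_\theta^2$. For $0\le\theta\le\theta_c$ let $\alpha(\theta)\in[0,\frac12]$ solve $\alpha(1-\alpha)=2\lambda(\theta)$. Then $\gamma=\min_\theta(2+2\alpha(\theta))/\theta$. Put
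$$
A^{x,y}_s=\int_0^sf_{x,y}(W_v)\,\d v,\qquad S_t(r)=\frac tr\sup_{|x-y|\le r}|\Lambda_t(x)-\Lambda_t(y)| .
$$

\begin{lemma}\label{onedipole}
Let $0<\theta<\theta_c$, $\alpha=\alpha(\theta)$ and $0<q\le1$. Suppose that $qr\le|x-y|\le\frac32r$, $r\le R$ and $|x|\le4R$, and let $\tau$ be the hitting time of $\overline{B_{3r}(x)}$. Then, for all $s\ge0$ and $z\ne x,y$,
$$
\E\big[\e^{\theta A^{x,y}_\tau};\tau<\infty\big]\le C(1+|x|/r)^{\alpha-1},\qquad
\E_z\big[\e^{\theta A^{x,y}_s};W_s\in B_R\big]\le C(R/r)^\alpha,
$$
where $C$ depends only on $\theta$ and $q$.
\end{lemma}

\begin{proof}
Use the spheroidal coordinates $\xi=(|z-y|+|z-x|)/|x-y|$ and $\zeta=(|z-y|-|z-x|)/|x-y|$. On functions of $(\xi,\zeta)$,
$$
\tfrac12\Delta+\theta f_{x,y}=k_xk_y\Big(\tfrac12\partial_\xi(\xi^2-1)\partial_\xi+\tfrac12\partial_\zeta(1-\zeta^2)\partial_\zeta+\theta\zeta\Big).
$$
The Legendre functions of degree $-\alpha$,
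$$
p_1(\xi)=\frac1\pi\int_0^\pi\big(\xi+\sqrt{\xi^2-1}\cos v\big)^{-\alpha}\d v,\qquad
p_2(\xi)=\int_0^\infty\big(\xi+\sqrt{\xi^2-1}\cosh v\big)^{\alpha-1}\d v,
$$
solve $\frac12((\xi^2-1)p')'=-\lambda(\theta)p$. The first is smooth on $[1,\infty)$, and comparable to $\xi^{-\alpha}$ because $\alpha<\frac12$. The second is comparable to $\xi^{\alpha-1}$ on $[3,\infty)$.

Hence the positive functions $h_i=p_i(\xi)\Phi_\theta(\zeta)$ are annihilated by $\frac12\Delta+\theta f_{x,y}$. This holds for $h_1$ off the polar set $\{x,y\}$, and for $h_2$ outside $B_{3r}(x)$, where $\xi\ge3$. So $\e^{\theta A_s^{x,y}}h_i(W_s)$, stopped at $\tau$ if $i=2$, is a positive local martingale and thus a supermartingale. Since $\xi$ is comparable to $1+|z-x|/r$, the function $h_2$ gives the first bound (which is trivial if $\tau=0$) and $h_1$ gives the second.
\end{proof}

\begin{prop}\label{expmom}
For $0<\theta<\theta'<\theta_c$ there is $C$ such that, for all $t>0$ and $0<r\le R$,
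$$
\E\big[\e^{\theta S_t(r)};\,W[0,t]\subset B_R\big]\le C(R/r)^{2+2\alpha(\theta')}.
$$
\end{prop}

\begin{proof}
Choose $q\in(0,\frac14)$ with $\theta(1+2q)\le\theta'(1-2q)$. Let $M(r)\ge0$ be the maximum of $A_t^{x,y}$ over all $x\ne y$ in $qr(\Z+\frac12)^3$ with $|x-y|\le(1+2q)r$ and $\dist(x,W[0,t])\le3r$. With $\alpha=\alpha(\theta')$, Lemma~\ref{onedipole} and the strong Markov property give
\begin{equation}\label{Mr}
\E\big[\e^{\theta'M(r)};W[0,t]\subset B_R\big]\le C(R/r)^\alpha\sum_{|x|\le4R}(1+|x|/r)^{\alpha-1}\le C(R/r)^{2+2\alpha},
\end{equation}
where the sum runs over lattice points.

For fixed $h$, the function $x\mapsto\Lambda_t(x+h)-\Lambda_t(x)$ is continuous and vanishes at infinity. It is harmonic where neither $x$ nor $x+h$ lies on the path. By the maximum principle, the supremum in $S_t(r)$ may be restricted to pairs with one point on the path. Moving both points to the lattice, we obtain
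$$
S_t(r)\le(1+2q)M(r)+2q\,S_t(qr).
$$
H\"older continuity of index $\frac12$ and $q<\frac14$ imply $(2q)^jS_t(q^jr)\to0$. Iteration therefore gives $\theta S_t(r)\le\sum_{j\ge0}(1-2q)(2q)^j\,\theta'M(q^jr)$. The weights sum to one, so the claim follows from \eqref{Mr} and H\"older's inequality.
\end{proof}

\begin{cor}\label{allr}
Let $0<\theta<\theta_c$. For all $t,u\ge1$, with $\P$-probability at least $1-C_\theta\e^{-u}$,
$$
\theta S_t(r)\le u+4\log\big(3\sqrt{tu}/r\big)\qquad\text{for all }r\in(0,1].
$$
\end{cor}

\begin{proof}
Let $R=3\sqrt{tu}$. The path leaves $B_R$ by time $t$ with probability at most $6\e^{-R^2/6t}\le6\e^{-u}$. Pick $\theta_1\in(\theta,\theta_c)$ and let $r_j=(\theta/\theta_1)^j$. Then $\theta S_t(r)\le\theta_1S_t(r_j)$ for $r_{j+1}<r\le r_j$. By Proposition~\ref{expmom}, the probability that the path stays in $B_R$ and $\theta_1S_t(r_j)>u+4\log(R/r_j)$ is at most $C\e^{-u}r_j$. Sum over $j\ge0$.
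\end{proof}

\begin{proof}[Proof of Theorem \ref{modulus}]
The measures $\P$ and $\Ph_t$ are equivalent. By scaling, it suffices to show that $S_1(r)/\log\frac1r\to\gamma$ almost surely. As $rS_1(r)$ is monotone, it is enough to prove this along geometric sequences. The upper bound then follows from Proposition~\ref{expmom}, with $R$ fixed and arbitrary, and the Borel--Cantelli lemma.

We turn to the lower bound. The function $1+\alpha(\theta)-\theta\alpha'(\theta)$ equals $1$ at $0$ and tends to $-\infty$ at $\theta_c$. Let $\theta_*$ be its first zero, so that $2\alpha'(\theta_*)=(2+2\alpha(\theta_*))/\theta_*\ge\gamma$. Fix $0<\theta<\theta_*$ and $0<a<\alpha'(\theta)$. It suffices to prove the lower bound $2a$. Write $f_r=f_{(0,0,r),0}$. As $r\to0$, this tends to $f_0(z)=z_3/|z|^3$, locally uniformly off the origin. Let $\mathcal R=\{z\colon1<|z|<2\}$.

\smallskip
\emph{Step 1: one scale.} We claim that there are $T\in4\N$ and $r_0\in(0,\frac14)$ such that
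\begin{equation}\label{onescale}
\P_z\Big\{\int_0^sf_r(W_v)\,\d v>\frac a2\log T,\ W_s\in\sqrt T\,\mathcal R\Big\}>\frac2{\sqrt T}
\end{equation}
for all $z\in\overline{\mathcal R}$, all $r\in[0,r_0]$ and all integers $s\in[T/4,3T/4]$. By Fatou's lemma and compactness, it is enough to treat $r=0$.

With $\alpha=\alpha(\theta)$, the function $h(z)=|z|^{-\alpha}\Phi_\theta(z_3/|z|)$ solves $\frac12\Delta h+\theta f_0h=0$. Consider the Doob transform with density $\exp\{\theta\int_0^sf_0(W_v)\d v\}\,h(W_s)/h(z)$. Under it, $|W|$ is a Bessel process of dimension $3-2\alpha>2$. The direction $W/|W|$ is an independent ergodic diffusion on $S^2$ with invariant density $\Phi_\theta^2$, run with the clock $\int_0^s|W_v|^{-2}\d v$. In this clock $\log|W|$ is a Brownian motion with drift $\frac12-\alpha$, so the clock is asymptotic to $(\log s)/(1-2\alpha)$. Consequently
$$
\frac1{\log s}\int_0^sf_0(W_v)\,\d v\longrightarrow\frac{\lambda'(\theta)}{1-2\alpha}=\frac{\alpha'(\theta)}2
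$$
in probability, uniformly in $z\in\overline{\mathcal R}$. By Bessel scaling, the transformed probability of $\{W_s\in\sqrt T\mathcal R\}$ is bounded below. Undoing the transform shows that the probability in \eqref{onescale} is at least $T^{(\alpha-\theta\alpha'(\theta))/2-o(1)}$. Since $\alpha-\theta\alpha'(\theta)>-1$, the claim holds for large $T$.

\smallskip
\emph{Step 2: many scales.} Let $E_n(r)$ be the event that there is $x\in\R^3$ with
$$
W_0-x\in\mathcal R,\qquad W_1-x\in\mathcal R,\qquad\int_0^1f_r(W_v-x)\,\d v>na\log T-1 .
$$
These conditions are open in $x$, so $x$ can be chosen measurably. Put $p=\min\{T^{-2},\P\{W[0,1]\subset B_{1/4}\}\}$. Taking $|x|=\frac32$ shows that $\P(E_0(r))\ge p$ for $0<r\le r_0$. We claim that for such $r$,
\begin{equation}\label{induction}
\P(E_n(r))\ge p\quad\Longrightarrow\quad\P\big(E_{n+1}(r/\sqrt T)\big)\ge p .
\end{equation}

Choose an event $E\subset E_n(r)$, depending on the path up to time $1$, of probability exactly $p$. For integers $T/4\le i<3T/4$, let $E^i$ be the event that $(W_{i+v}-W_i)_{v\le1}$ lies in $E$, and let $x_i$ be the associated point, shifted by $W_i$. The $E^i$ are independent. On $E^i$, given the increments on $[i,i+1]$, the paths
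$$
(W_{i-v}-x_i)_{v\le i}\qquad\text{and}\qquad(W_{i+1+v}-x_i)_{v\le T-i-1}
$$
are independent Brownian motions started in $\mathcal R$. Let $F^i\subset E^i$ be the event that both of them realize the event in \eqref{onescale}. Then $\P(F^i)\ge4p/T$, and $\P(F^i\cap F^j)\le p^2$ for $i\ne j$. Hence $\P(\bigcup_iF^i)\ge2p-T^2p^2\ge p$. After Brownian scaling from $[0,T]$ to $[0,1]$, each $F^i$ implies $E_{n+1}(r/\sqrt T)$. This proves \eqref{induction}.

It follows that for every $r\le r_0$, with probability at least $p$, there is $x$ with $W_0-x,W_1-x\in\mathcal R$ and $\int_0^1f_r(W_v-x)\d v\ge2a\log\frac1r-C$.

\smallskip
\emph{Step 3: probability one.} Cut $[0,1]$ into $m=\lceil\log^2r\rceil$ equal intervals and apply Step 2, rescaled, to each. Except with probability $(1-p)^m$, at least one interval has a point $x$ such that the integral of $f_r(W_v-x)$ over this interval is at least $2a\log\frac1{r\sqrt m}-C$.

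Given the increments on such an interval, the two remaining pieces of $W-x$ are Brownian motions started in $\mathcal R/\sqrt m$. Apply the second bound of Lemma~\ref{onedipole} to $-f_r=f_{0,(0,0,r)}$, with $R=1/r$ and a small parameter $\vartheta$ in place of $\theta$. Each piece contributes less than $-\eta\log\frac1r$ with probability at most $Cr^{\vartheta\eta-2\alpha(\vartheta)}+Cr$. Since $\alpha(\vartheta)=O(\vartheta^2)$, this is at most $Cr^c$ for suitable $\vartheta=\vartheta(\eta)$. For small $r$ we conclude
$$
\P\big\{S_1(r)<(2a-3\eta)\log\tfrac1r\big\}\le(1-p)^m+Cmr^c .
$$
This is summable along geometric sequences, and $\eta>0$ is arbitrary.
\end{proof}

\section{Large deviations in the log-Lipschitz norm: fixed and wide tubes}\label{sec-ldp}

\noindent For $\eta>0$ let $I_t^\eta=\inf\{I(\mu)\colon\|\Lambda_t-\Lambda\mu\|_*<\eta\}$. This is measurable, by \eqref{hardy} and the separability of $H^1$.

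\begin{prop}\label{ldp}
For all $\eta,s>0$ and all $\mu$ with $I(\mu)<\infty$,
$$
\limsup_{t\to\infty}\frac1t\log\P\{I_t^\eta>s\}\le-s,\qquad
\liminf_{t\to\infty}\frac1t\log\P\{\|\Lambda_t-\Lambda\mu\|_*<\eta\}\ge-I(\mu).
$$
\end{prop}

\begin{proof}
\emph{Step 1: smoothing.} Let $K$ be larger than $s$ and $I(\mu)$. Apply Corollary~\ref{allr} with $u=Kt$. If $\delta$ is small enough, it gives $\P\{[\Lambda_t]_\delta>\eta/12\}\le C\e^{-Kt}$ for large $t$. By \eqref{hardy} we may also assume that $[\Lambda\mu']_\delta\le\eta/12$ whenever $I(\mu')\le K$.

Let $\varphi$ be a smooth radial probability density supported in $B_\delta$. Then $\|g-\varphi\star g\|_*\le3[g]_\delta$ for every $g$. So, with $k=\Lambda\varphi$ and outside the above event,
$$
\|\Lambda_t-\Lambda\mu'\|_*\le\eta/2+\|k\star(L_t-\mu')\|_*\qquad\text{if }I(\mu')\le K .
$$
Since $k$ is Lipschitz, there is $\eta'>0$ such that the last norm is less than $\eta/2$ whenever $\|k\star(L_t-\mu')\|_\infty\le4\eta'$. The latter holds if $L_t$ is in a suitable weak neighborhood of $\mu'$. The second assertion thus follows from the Donsker--Varadhan lower bound. For the first, it remains to estimate the probability of the shift-invariant event
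$$
E_t=\big\{\|k\star(L_t-\mu')\|_\infty>4\eta'\text{ for all }\mu'\text{ with }I(\mu')\le s\big\}.
$$

\emph{Step 2: a polynomial number of convex classes.} Take a cubic lattice that comes within distance $\eta'/\Lip(k)$ of every point. Put two probability measures $\nu$ in the same class if the integers $\lfloor k\star\nu(x)/\eta'\rfloor$ agree at all lattice points $x$. The classes are convex, and $\|k\star(\nu-\nu')\|_\infty\le3\eta'$ within a class.

Since $k$ is bounded and vanishes at infinity, $k\star\nu(x)\ge\eta'$ implies $\nu(B_C(x))\ge c$. So only a bounded number of the above integers are nonzero, and they are bounded. Therefore at most $t^C$ classes contain a measure carried by $B_{t^2}$, for $t\ge2$.

\emph{Step 3: one class.} On $E_t$, the class $\mathcal C$ of $L_t$ satisfies $\|k\star(\nu-\mu')\|_\infty>\eta'$ for all $\nu\in\mathcal C$ and $I(\mu')\le s$. For such a class, the convex sets
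$$
\{g\colon\dist(g,k\star\mathcal C)<\eta'\}\times(-\infty,s)\qquad\text{and}\qquad\{(k\star\mu',y)\colon I(\mu')\le y\}
$$
are disjoint in $C_0(\R^3)\times\R$, and the first is open. The Hahn--Banach theorem provides a finite signed measure $m$ and $a\ge0$, not both zero, such that $V=k\star m$ satisfies
$$
\nu(V)-\eta'\|m\|-as\ \ge\ \mu'(V)-aI(\mu')\qquad\text{for }\nu\in\mathcal C,\ I(\mu')<\infty .
$$
Normalize by $a=1$ if $a>0$, and by $\eta'\|m\|=s$ if $a=0$. In both cases $\nu(V)\ge s+\lambda_V$ on $\mathcal C$, where $\lambda_V=\sup_{\mu'}\{\mu'(V)-I(\mu')\}$ is the top of the spectrum of $\frac12\Delta+V$. By the Feynman--Kac formula,
$$
\int_{B_1}\P_x\{L_t\in\mathcal C,\ W_t\in B_{t^2}\}\,\d x\le\e^{-t(s+\lambda_V)}\big\langle\one_{B_1},\e^{t(\frac12\Delta+V)}\one_{B_{t^2}}\big\rangle\le Ct^3\e^{-ts}.
$$
Now $\P_x(E_t)$ does not depend on $x$, and leaving $B_{t^2}$ has probability at most $C\e^{-ct^3}$. Summing over the classes completes the proof.
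\end{proof}

\begin{prop}[Wide tubes]\label{wide}
As $\eps\to\infty$, uniformly in $t\ge1$,
$$
\log\Ph_t\{D_t>\eps\}\sim-\tfrac12t\eps^2,\qquad\log\Ph_t\{D_t^*>\eps\}\sim-\tfrac12\theta_c\,t\,\eps\log\eps .
$$
\end{prop}

\begin{proof}
By Brownian scaling, $\Lambda_t$ has the law of $\sqrt v\,\Lambda_{tv}(\sqrt v\,\cdot)$ for every $v>0$. The first inequality in \eqref{hardy} is sharp, so Proposition~\ref{ldp} gives
\begin{equation}\label{tailsup}
\log\P\{\|\Lambda_t\|_\infty>\eps\}=\log\P\{\|\Lambda_{t\eps^2}\|_\infty>1\}\sim-\tfrac12t\eps^2\qquad\text{as }t\eps^2\to\infty .
\end{equation}
Since $0\le H(L_t)\le\|\Lambda_t\|_\infty$, we deduce for $p>1$, $t\ge1$ and any event $E$ that
\begin{equation}\label{holder}
\E\big[\e^{ptH(L_t)}\big]\le\e^{C_pt},\qquad\e^{-Ct}\,\P(E)\le\Ph_t(E)\le\e^{C_pt}\,\P(E)^{1-1/p}.
\end{equation}
Also, $D_t$ and $D_t^*$ differ from $\|\Lambda_t\|_\infty$ and $\|\Lambda_t\|_*$ by at most $\|U\|_*$. This proves the first assertion, and reduces the second to the same asymptotics for $\P\{\|\Lambda_t\|_*>\eps\}$.

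Let $\theta<\theta_c$ and let $v$ be large. By \eqref{tailsup} and Corollary~\ref{allr} with $u=tv$, the following holds except with probability $C\e^{-tv}$: we have $\|\Lambda_t\|_\infty\le2\sqrt v$, and
$$
|\Lambda_t(x)-\Lambda_t(y)|\le\frac r\theta\Big(v+C\log v+4\log\frac1r\Big)\qquad\text{for }r=|x-y|\le1 .
$$
Use the second bound for $r\le v^{-1/2}\log^2v$ and the first for larger $r$. This gives $\|\Lambda_t\|_*\le(2+o(1))v/(\theta\log v)$, which is the required upper bound.

Now let $\theta>\theta_c$, and let $\psi(z)=\chi(|z|)\Phi_\theta(z_3/|z|)$ with $\chi\in C_c^\infty(0,\infty)$. Then
$$
\theta\int\frac{z_3}{|z|^3}\,\psi^2\,\d z-\frac12\|\nabla\psi\|_2^2=\int_0^\infty\Big(\lambda(\theta)\chi^2-\frac12r^2\chi'^2\Big)\d r .
$$
This is positive for some $\chi$, since $\lambda(\theta)>\frac18$ and Hardy's constant is sharp. After a dilation we obtain $\mu$ with $I(\mu)=1$ and points $x\ne y$ with $\mu(f_{x,y})>1/\theta$. By Proposition~\ref{ldp}, $\Lambda_{tv}(x)-\Lambda_{tv}(y)>|x-y|/\theta$ has probability at least $\e^{-tv(1+o(1))}$. By scaling, so has the event $\|\Lambda_t\|_*\ge v/(\theta\log(\e\sqrt v/|x-y|))$. This is the required lower bound.
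\end{proof}

\begin{prop}[Tubes of fixed width]\label{fixed}
For every $\eps>0$,
$$
-\kappa(\eps)\le\liminf_{t\to\infty}\frac1t\log\Ph_t\{D_t>\eps\}\le\limsup_{t\to\infty}\frac1t\log\Ph_t\{D_t>\eps\}\le-\kappa(\eps-)<0 .
$$
The same holds for $D_t^*$ and $\kappa^*$.
\end{prop}

\begin{proof}
Note that $|H(L_t)-H(\mu)|\le2\|\Lambda_t-\Lambda\mu\|_\infty$. The lower bound therefore follows from Proposition~\ref{ldp} and \eqref{rho}.

On $\{D_t>\eps\}$, every $\mu$ competing in the definition of $I_t^\eta$ has $D(\Lambda\mu)>\eps-\eta$. Hence, on this event,
$$
H(L_t)\le\rho-\kappa(\eps-\eta)+2\eta+I_t^\eta .
$$
Proposition~\ref{ldp} gives $\E[\e^{tI_t^\eta};I_t^\eta\le K]\le\e^{o(t)}$ for each $K$. By \eqref{holder}, the event $\{I_t^\eta>K\}$ is negligible for large $K$. Now use \eqref{rho} and let $\eta\to0$. The proof for $D_t^*$ is identical.
\end{proof}

\section{Gaussian behavior: thin tubes}\label{sec-thin}

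\noindent This section is devoted to the following statement.

\begin{prop}[Thin tubes]\label{thin}
Under $\Ph_t$, the variable $\sqrt t\,D_t$ converges in distribution to $N(G)$. If $\eps\to0$ and $t\eps^2\to\infty$, then $\log\Ph_t\{D_t>\eps\}\sim-t\eps^2/(2\sigma^2)$. The same holds for $D_t^*$, $N^*$ and $\sigma_*$.
\end{prop}

Put $X_t=L_t-\mu_0$ and $Y_t=\Lambda X_t=\Lambda_t-U$. Since $H(\mu_0)=2\rho$,
\begin{equation}\label{expand}
tH(L_t)=t\rho+\int_0^t(2U-3\rho)(W_s)\,\d s+tH(X_t).
\end{equation}
We first keep only the linear term and prove concentration of $X_t$. Then we restore the quadratic term and remove the translations.

\subsection{The linearized measure}
Fix a large constant $K$. Let $\mathcal B_t=B_{2Kt}$ and $\Gamma_t=\{W[0,t]\subset\mathcal B_t\}$, and define a finite measure on paths by
$$
\Q_t[F]=\int_{\mathcal B_t}\d x\ \E_x\Big[\e^{\int_0^t(2U-3\rho)(W_s)\d s}\,F;\ W_t\in\mathcal B_t\Big].
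$$
If $K$ is large enough, then for $t\ge1$,
\begin{equation}\label{confine}
\Ph_t\{\diam W[0,t]>Kt\}\le C\e^{-ct},\qquad\Q_t(\Gamma_t^{\rm c})\le C\e^{-ct}.
\end{equation}
Indeed, $\P\{\diam W[0,t]>Kt\}\le6\e^{-K^2t/24}$. This takes care of paths of large diameter, by \eqref{holder} and the boundedness of $U$. A path of diameter at most $Kt$ that leaves $\mathcal B_t$ avoids $B_{Kt}$, so $2U-3\rho\le-\rho$ along it.

By a \emph{test function} we mean a linear combination of bounded continuous functions and kernels $k_x$. For a test function $f$, define $\phi_f\in\V$ by $\langle\phi_f,\phi\rangle_\V=2\int f\psi_0\phi$ for all $\phi\in\V$. Put
$$
\sfs(f)=\|\phi_f\|_\V,\qquad\sfb(f)=\sup\Big\{\int f\phi\phi'\colon\|\phi\|_{H^1},\|\phi'\|_{H^1}\le1\Big\},
$$
so that $\sfs(f)\le C\sfb(f)$. Let $\bar f=f-\mu_0(f)$, and let $\Theta(f)$ be the top of the spectrum of $\mathcal A+\bar f$.

\begin{lemma}\label{bernstein}
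\begin{enumerate}
\item[(a)] If $\sfb(f)\le c$, then $\Theta(f)=\frac12\sfs(f)^2\big(1+O(\sfb(f))\big)$.
\item[(b)] The quantity $\e^{-t\Theta(f)}\Q_t[\e^{tX_t(f)}]$ is bounded for $t\ge1$ and $\|f\|_\infty\le c$. It tends to $\|\psi_0\|_1^2$ as $t\to\infty$ and $\|f\|_\infty\to0$.
\item[(c)] For all test functions $f$ and all $t\ge1$, $u>0$,
$$
\Q_t\Big\{|X_t(f)|>C\sfs(f)\sqrt{u/t}+C\sfb(f)\,u/t\Big\}\le C\e^{-u}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a normalized $\psi=a\psi_0+\phi$ with $\phi\in\V$,
$$
\int\bar f\psi^2-\mathcal E(\psi)=a\langle\phi_f,\phi\rangle_\V-\tfrac12\big(1+O(\sfb(f))\big)\|\phi\|_\V^2 .
$$
As $|a|\le1$, this gives the upper bound. For the lower bound take $\psi$ proportional to $\psi_0+\phi_f$.

(b) For small $\|f\|_\infty$, the operator $\mathcal A+\bar f$ has a uniform spectral gap. Its positive normalized ground state $\psi^f$ tends to $\psi_0$ in $L^2$ as $\|f\|_\infty\to0$. Outside a fixed ball we have $2U-3\rho+\bar f-\Theta(f)\le-\rho$, so Agmon's estimate gives $\int\e^{c|x|}(\psi^f)^2\le C$. Hence $\psi^f$ is bounded in $L^1$ and converges there too. The claim follows from
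$$
\Q_t[\e^{tX_t(f)}]=\big\langle\one_{\mathcal B_t},\e^{t(\mathcal A+\bar f)}\one_{\mathcal B_t}\big\rangle=\e^{t\Theta(f)}\Big(\langle\one_{\mathcal B_t},\psi^f\rangle^2+O(t^3\e^{-ct})\Big).
$$

(c) Let $\mathbb S$ be the law of the stationary Pekar process on $[0,t]$. It is defined like $\Q_t$, with the weight $\psi_0(W_0)\psi_0(W_t)$ in place of $\one_{\mathcal B_t}(W_0)\one_{\mathcal B_t}(W_t)$. By (a), if $|\theta|\sfb(f)\le c$, then
$$
\mathbb S[\e^{\theta tX_t(f)}]=\langle\psi_0,\e^{t(\mathcal A+\theta\bar f)}\psi_0\rangle\le\e^{t\theta^2\sfs(f)^2}.
$$
Chebyshev's inequality with $|\theta|=\min\{\sqrt{u/t}/\sfs(f),\,c/\sfb(f)\}$ proves (c) for $\mathbb S$.

For $p>1$ and $g=\one_{\mathcal B_t}\psi_0^{1-p}$ we have
$$
\mathbb S\big[(\d\Q_t/\d\mathbb S)^p\big]=\langle g,\e^{t\mathcal A}g\rangle\le\langle g,\psi_0\rangle^2+\e^{-ct}\|g\|_2^2 .
$$
Since $c\,\e^{-C|x|}\le\psi_0\le C\e^{-c|x|}$, this is bounded in $t$ if $p$ is close to $1$. Thus $\Q_t(E)\le C\,\mathbb S(E)^{1-1/p}$ for every event $E$, and (c) follows.
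\end{proof}

\subsection{Reduction to finitely many modes}
The vectors $\phi_f$ with $f\in C_c^\infty$ are dense in $\V$, because $\psi_0>0$. Choose $f_1,f_2,\ldots\in C_c^\infty$ such that the $\phi_i=\phi_{f_i}$ form an orthonormal basis of $\V$. Put
$$
\nu_i=2\psi_0\phi_i,\qquad R_t^n=X_t-\sum_{i\le n}X_t(f_i)\,\nu_i,\qquad\tn{\nu}=\|\Lambda\nu\|_*+H(\nu)^{1/2}.
$$

\begin{lemma}\label{remainder}
There are finite constants $a_n\to0$, $C_n$ and $C$ such that, for all $n\ge0$ and $t,u\ge1$,
\begin{equation}\label{Rtail}
\Q_t\Big(\Gamma_t\cap\Big\{\tn{R_t^n}>a_n\sqrt{u/t}+C_n\frac{u+\log t}t\Big\}\Big)\le C\e^{-u}.
\end{equation}
Moreover, $\tn{\sum_{i>n}z_i\nu_i}\le a_n|z|$ for $z\in\ell^2$, and $\sum_iH(\nu_i)<\infty$. If $(e_i)$ is orthonormal for an equivalent Hilbert norm on a closed subspace of $\V$, then $\sum_i\sfg_i\Lambda(2\psi_0e_i)$ converges in probability in the norm $\|\cdot\|_*$.
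\end{lemma}

\begin{proof}
We have $R_t^n(f)=X_t(f')$ for $f'=f-\sum_{i\le n}\nu_i(f)f_i$. Since $\nu_i(f)=\langle\phi_f,\phi_i\rangle_\V$,
$$
\sfs(f')=\sfs_n(f):=\Big(\sum_{i>n}\nu_i(f)^2\Big)^{1/2}\le\sfs(f),\qquad\sfb(f')\le C_n\sfb(f),
$$
and $\sfs_n(f)\to0$ for each $f$. Lemma~\ref{bernstein}(c) gives
\begin{equation}\label{Rf}
\Q_t\Big\{|R_t^n(f)|>C\sfs_n(f)\sqrt{u/t}+C_n\sfb(f)\,u/t\Big\}\le C\e^{-u}.
\end{equation}

\emph{The log-Lipschitz norm.} Let $\mathcal F$ consist of the functions $f_{x,y}/(j+1)$, for $j\ge0$ and nearest neighbors $x,y\in2^{-j}\Z^3$, together with the $k_x$ for $x\in\Z^3$, to which we assign $j=0$. Since $\sum_{i\ge j}(i+1)2^{-i}\le C\omega(2^{-j})$, dyadic chaining shows that
$$
\|\Lambda\nu\|_*\le C\sup_{f\in\mathcal F}|\nu(f)|\qquad\text{whenever }\Lambda\nu\text{ is continuous.}
$$
For $f\in\mathcal F$, Hardy's inequality and $\|k_x\psi_0\|_2\le C/(1+|x|)$ give
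$$
\sfb(f)\le\frac C{j+1},\qquad\sfs(f)+|\mu_0(f)|\le\frac C{(j+1)(1+|x|)}.
$$
Let $\ell(f)=4j+4\log(1+|x|)$, so that $\sum_{f\in\mathcal F}\e^{-\ell(f)}<\infty$. For each $\eta>0$, only finitely many $f\in\mathcal F$ have $\sfs(f)\sqrt{1+\ell(f)}>\eta$. Therefore
\begin{equation}\label{an}
\lim_{n\to\infty}\ \sup_{f\in\mathcal F}\ \sfs_n(f)\sqrt{1+\ell(f)}=0 .
\end{equation}
Apply \eqref{Rf}, with $u+\ell(f)$ in place of $u$, to all $f\in\mathcal F$ with $|x|\le4Kt$. For these, $\sfb(f)(u+\ell(f))\le C(u+\log t)$. For all other $f\in\mathcal F$ we have $|R^n_t(f)|\le C_n/t$ on $\Gamma_t$, because $L_t(f)$, $\mu_0(f)$ and $\nu_i(f)$ are $O(1/t)$. A union bound proves \eqref{Rtail} for $\|\Lambda R_t^n\|_*$.

\emph{The energy.} Let $g_\zeta(x)=\e^{{\rm i}\zeta\cdot x}$, and treat its real and imaginary parts separately. We have $H(\nu)=\frac1{2\pi^2}\int|\nu(g_\zeta)|^2|\zeta|^{-2}\d\zeta$. An integration by parts gives $\sfb(g_\zeta)\le C/(1+|\zeta|)$, which is square integrable against $|\zeta|^{-2}\d\zeta$. For $p\ge2$, \eqref{Rf} and Minkowski's inequality yield
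$$
\big\|H(R_t^n)^{1/2}\big\|_{L^p(\Q_t)}\le C\Big(\int\sfs_n(g_\zeta)^2\frac{\d\zeta}{|\zeta|^2}\Big)^{1/2}\sqrt{\frac pt}+C_n\frac pt .
$$
The integral tends to $0$ by dominated convergence. Markov's inequality with $p=u+1$ completes the proof of \eqref{Rtail}. The finiteness of the integral for $n=0$ means that $\sum_iH(\nu_i)<\infty$.

The deterministic bound follows from $|\sum_{i>n}z_i\nu_i(f)|\le\sfs_n(f)|z|$. Finally, by Bessel's inequality, $\sum_{i>n}(2\int f\psi_0e_i)^2$ is at most $C\sfs(f)^2$ and tends to $0$. So its square root satisfies \eqref{an}. The same union bound, now with Gaussian tails, shows that the partial sums of the random series are Cauchy in probability.
\end{proof}

\subsection{The quadratic term and the translations}
The three measures $c_0\partial_i\psi_0^2$ are orthonormal for the inner product associated with $H$. Put
$$
\Pi(\nu)=c_0\,\nu(\nabla U)\in\R^3,\qquad H^\perp(\nu)=H(\nu)-|\Pi(\nu)|^2 .
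$$
Then $H^\perp(\nu)$ is the energy of the component of $\nu$ orthogonal to these measures, and $\Pi(\mu_0)=0$. Write $\phi\in\V$ as $\phi'+\phi''$ with $\phi'\in\mathcal T$ and $\phi''\in\V_0$. Then
\begin{equation}\label{Jtilde}
\widetilde{\mathcal J}(\phi):=\mathcal E(\phi)-H^\perp(2\psi_0\phi)=|\Pi(2\psi_0\phi')|^2+\mathcal J(\phi'') .
\end{equation}
By \eqref{hessian} this form is coercive on $\V$. So there is $q<1$ with
\begin{equation}\label{contraction}
H^\perp\Big(\sum_iz_i\nu_i\Big)\le\frac{q^2}2|z|^2,\qquad z\in\ell^2 .
\end{equation}
For a small constant $\delta>0$, let $A_t=\Gamma_t\cap\{\|Y_t\|_\infty<\delta\}$. By \eqref{confine}, and by \eqref{Rtail} with $n=0$,
\begin{equation}\label{At}
\Q_t(A_t^{\rm c})\le C\e^{-ct}.
\end{equation}

\begin{lemma}\label{ui}
There is $p>1$ such that $\sup_{t\ge1}\Q_t\big[\e^{ptH^\perp(X_t)};A_t\big]<\infty$ if $\delta$ is small enough.
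\end{lemma}

\begin{proof}
Choose $\eta>0$ with $q':=(q(1+\eta)+2\eta)^2<1$, and $n$ with $a_n\le\eta$. Let $z=(X_t(f_i))_{i\le n}$ and $\theta=\sqrt{2u/t}$. If $|z|>(1+\eta)\theta$, then $y\cdot z>(1+\eta/2)\theta$ for one of finitely many fixed unit vectors $y\in\R^n$. Apply Lemma~\ref{bernstein}(a),(b) to $f=\theta\sum_iy_if_i$. For some $v_0>0$ and all $u\le v_0t$ we obtain
$$
\Q_t\{|z|>(1+\eta)\theta\}\le C\e^{-t\theta^2(1+\eta/2)+t\theta^2(1+\eta)/2}=C\e^{-u}.
$$
After decreasing $v_0$, we also have $C_n(u+\log t)/t\le\eta\sqrt{u/t}$ for $1\le u\le v_0t$ and large $t$. Since $(H^\perp)^{1/2}$ is a seminorm, \eqref{Rtail} and \eqref{contraction} give
$$
\Q_t\big(A_t\cap\{tH^\perp(X_t)>q'u\}\big)\le C\e^{-u}
$$
in this range. On $A_t$ we have $H^\perp(X_t)\le X_t(Y_t)\le2\delta$. So if $2\delta\le q'v_0$, the event is empty for $u>v_0t$, and any $p\in(1,1/q')$ will do. For bounded $t$ the claim is trivial.
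\end{proof}

Let $\M_t$ be the probability measure proportional to $\e^{tH^\perp(X_t)}\one_{A_t}\,\d\Q_t$. Call an event \emph{invariant} if it depends only on the increments of $W$ on $[0,t]$.

\begin{lemma}\label{gauge}
Let $\delta$ be small enough. For large $t$ and all invariant events $E$,
$$
c\,\M_t(E)\le\Ph_t(E)\le C\,\M_t(E)+C\e^{-ct}.
$$
Moreover, $\Ph_t(E)-\M_t(E)\to0$ as $t\to\infty$, uniformly in such $E$.
\end{lemma}

\begin{proof}
Given a path, let $\mathcal D=\{x\in\R^3\colon x+W\in A_t\}$ and
$$
\Psi(x)=\Pi(L_t\star\delta_x)=c_0\int\Lambda_t(z)\,\nabla\psi_0^2(z+x)\,\d z,\qquad\chi_t=t^{3/2}\int_{\mathcal D}\e^{-t|\Psi(x)|^2}\d x .
$$
By \eqref{expand} and the shift-invariance of $H$,
$$
\E\big[\e^{tH(L_t)}\chi_t;E\big]=t^{3/2}\e^{t\rho}\,\Q_t\big[\e^{tH^\perp(X_t)};A_t\cap E\big].
$$
So on invariant events, $\M_t$ has a density proportional to $\chi_t$ with respect to $\Ph_t$. It suffices to show that $\chi_t\le C$, that $\Ph_t\{\chi_t<c\}\le C\e^{-ct}$, and that $\chi_t$ tends to a positive constant in $\Ph_t$-probability.

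If $\mathcal D$ is not empty, there is $x_0$ with $\eta:=\|\Lambda_t(\cdot-x_0)-U\|_\infty<\delta$. For any such $x_0$, \eqref{Ushift} gives $\mathcal D\subset B_{C\delta}(x_0)$, and the formula for $\Psi$ gives
$$
\Psi(x_0)=O(\eta),\qquad\nabla\Psi(x)=-c_0^{-1}\,{\rm Id}+O(\eta+|x-x_0|).
$$
For small $\delta$, the map $\Psi$ is thus uniformly bi-Lipschitz on $B_{C\delta}(x_0)$. Hence $\chi_t\le C$.

Suppose in addition that $\eta/\delta$ is small and that $\diam W[0,t]\le Kt$. Then $\mathcal D\supset B_{c\delta}(x_0)$. Here the condition $\Gamma_t$ holds because a path whose Coulomb functional exceeds $U(0)/2$ at the origin meets $B_{2/U(0)}$. The contraction $x\mapsto x+c_0\Psi(x)$ shows that $\Psi$ has a zero $x_1=x_0+O(\eta)$. Substituting $x=x_1+y/\sqrt t$, we find that $\chi_t\ge c$, and that $\chi_t\to\pi^{3/2}c_0^3$ as $t\to\infty$ and $\eta\to0$. Proposition~\ref{fixed} and \eqref{confine} now give the two remaining properties.
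\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
We treat $D_t$; the argument for $D^*_t$ is the same. By Lemma~\ref{gauge} we may replace $\Ph_t$ by $\M_t$. If $\|Y_t\|_*$ is small, the infima defining $D_t$ and $N(Y_t)$ can be restricted to vectors of length at most $C\|Y_t\|_*$. So \eqref{Ushift} gives $|D_t-N(Y_t)|\le C\|Y_t\|_*^2$, and this bound is trivial when $\|Y_t\|_*$ is not small.

Let $z_t=(X_t(f_i))_{i\in\N}$ and $\Xi_t=(D_t,H^\perp(X_t)^{1/2})$, and define
$$
F_n(z)=\big(N(\Lambda\nu),\,H^\perp(\nu)^{1/2}\big)\qquad\text{with}\quad\nu=\sum_{i\le n}z_i\nu_i .
$$
Then
\begin{equation}\label{approx}
|\Xi_t-F_n(z_t)|\le\tn{R_t^n}+C\,\tn{R_t^0}^2 .
\end{equation}
Let $\Q_t'=\Q_t(\,\cdot\cap A_t)/\Q_t(A_t)$. The denominator tends to $\|\psi_0\|_1^2$, by Lemma~\ref{bernstein}(b) and \eqref{At}.

\smallskip
\emph{Moderate deviations.} Let $\eps\to0$ and $t\eps^2\to\infty$. All large deviation principles below have speed $t\eps^2$, so probabilities of order $\e^{-ct}$ are negligible. By Lemma~\ref{bernstein}(a),(b) and the theorems of G\"artner--Ellis and Dawson--G\"artner, $z_t/\eps$ satisfies a large deviation principle in $\R^\N$ under $\Q_t'$, with good rate function $\frac12|z|^2=\mathcal E(\sum_iz_i\phi_i)$.

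By Lemma~\ref{remainder}, the continuous maps $F_n$ converge uniformly on its level sets. By \eqref{approx}, and by \eqref{Rtail} with $u=Mt\eps^2$ for arbitrary $M$, the variables $F_n(z_t/\eps)$ are exponentially good approximations of $\Xi_t/\eps$. The extended contraction principle \cite[Theorem 4.2.23]{DZ98} shows that $\Xi_t/\eps$ satisfies a large deviation principle with the good rate function
$$
(y_1,y_2)\mapsto\inf\big\{\mathcal E(\phi)\colon\phi\in\V,\ N(\Lambda(2\psi_0\phi))=y_1,\ H^\perp(2\psi_0\phi)^{1/2}=y_2\big\}.
$$
The measure $\M_t$ is the tilt of $\Q_t'$ by $\exp\{t\eps^2y_2^2\}$. Lemma~\ref{ui} provides the moment condition in Varadhan's lemma, and shows that the normalizing constant is of order one. By homogeneity, the sets $\{y_1>1\}$ and $\{y_1\ge1\}$ give the same infimum. Hence
$$
\frac1{t\eps^2}\log\M_t\{D_t>\eps\}\longrightarrow-\inf\big\{\widetilde{\mathcal J}(\phi)\colon\phi\in\V,\ N(\Lambda(2\psi_0\phi))\ge1\big\}=-\frac1{2\sigma^2}.
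$$
The last equality uses \eqref{Jtilde} and $\Lambda(2\psi_0\partial_i\psi_0)=\partial_iU$.

\smallskip
\emph{The limit law.} By Lemma~\ref{bernstein}(a),(b), under $\Q_t'$ the coordinates of $\sqrt t\,z_t$ converge jointly to independent standard normal variables $\sfg=(\sfg_i)$. By Lemma~\ref{remainder}, $F_n(\sfg)=(F_n^1,F_n^2)$ converges in probability to some $(F^1_\infty,F^2_\infty)$. By \eqref{approx} and \eqref{Rtail}, $\sqrt t\,\Xi_t$ converges in distribution to the same limit. For bounded continuous $h$, Lemma~\ref{ui} therefore gives $\M_t[h(\sqrt tD_t)]\to r_\infty$, where
$$
r_n=\frac{\mathbf E\big[h(F_n^1)\exp\{(F_n^2)^2\}\big]}{\mathbf E\big[\exp\{(F_n^2)^2\}\big]},\qquad n\le\infty,
$$
and $\mathbf E$ is the expectation over $\sfg$.

The quadratic forms $(F_n^2)^2$ have bounded trace, and their eigenvalues are at most $q^2/2$ by \eqref{contraction}. So their exponentials are bounded in $L^p$ for some $p>1$, and $r_n\to r_\infty$. For finite $n$, the tilted law on $\R^n$ has a density proportional to $\exp\{-\widetilde{\mathcal J}(\sum_{i\le n}z_i\phi_i)\}$. Let $(\tilde\phi_i)$ be the Gram--Schmidt orthonormalization of $(\phi_i)$ with respect to $2\widetilde{\mathcal J}$. Then
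$$
r_n=\mathbf E\Big[h\Big(N\Big(\sum_{i\le n}\sfg_i\Lambda(2\psi_0\tilde\phi_i)\Big)\Big)\Big].
$$
By Lemma~\ref{remainder}, the series converges to a continuous centered Gaussian field. Its covariance, and hence its law, is the same for all orthonormal bases of $(\V,2\widetilde{\mathcal J})$. By \eqref{Jtilde} we may use a basis of $\mathcal T$ followed by the basis $(e_i)$ of $\V_0$. The field is then $G$ plus a linear combination of the $\partial_iU$, so $r_\infty=\mathbf E[h(N(G))]$.
\end{proof}

\section{Continuity of the rate: Proofs of Theorems \ref{main} and \ref{loglip}}\label{sec-cont}

\noindent It remains to close the gap between the two bounds in Proposition~\ref{fixed}. This amounts to excluding certain local maxima of $D$. There are two difficulties: a function can have many nearest points $U_w$, and perturbations must preserve the positivity of the measure.

Let $\mathcal P$ be the convex set of bounded, compactly supported densities $\beta\ge0$ with $\int\beta\le1$ and $\sqrt\beta\in H^1$.

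\begin{lemma}\label{nomax}
Let $0\le\varphi\in H^1$ with $0<\|\varphi\|_2\le1$. Put $u=\Lambda\varphi^2$, and assume that $\eps:=D(u)$ lies in $(0,U(0))$. Then there is $\beta\in\mathcal P$ such that $D((1-s)u+s\Lambda\beta)>\eps$ for arbitrarily small $s>0$.
\end{lemma}

\begin{proof}
Suppose not. As $\eps<U(0)$, the set $\mathcal W=\{w\colon\|u-U_w\|_\infty=\eps\}$ is compact and not empty. The contact sets
$$
A^\pm=\{x\colon u(x)-U_w(x)=\pm\eps\text{ for some }w\in\mathcal W\}
$$
are compact as well. Let $\mathcal M$ be the set of pairs $(w,m)$, with $w\in\mathcal W$ and $m$ a signed measure, such that
$$
\|m\|\le1,\qquad m(u-U_w)=\eps,\qquad m(\nabla U_w)=0 .
$$
This set is compact when measures carry the weak-$*$ topology. For $(w,m)\in\mathcal M$ we have $\|m\|=1$, and $m^\pm$ is carried by $\{u-U_w=\pm\eps\}$.

\smallskip
\emph{Step 1: Lagrange multipliers.} Fix $\beta\in\mathcal P$ and put $g=\Lambda\beta-u$. For small $\eta>0$, minimize $\|u+sg-U_w\|_\infty-\eta s$ over $s\in[0,\eta]$ and $w\in\R^3$. By assumption the infimum is at most $\eps-\eta^2$. So it is attained at some $(s_1,w_1)$ with $s_1>0$, and $w_1$ stays bounded as $\eta\to0$.

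Let $v=u+s_1g-U_{w_1}$. By \eqref{Ushift}, the convex function
$$
(s,h)\mapsto\|v-sg+h\cdot\nabla U_{w_1}\|_\infty+\eta s,\qquad s\ge0,\ h\in\R^3,
$$
is minimal at the origin. Hence the norm has a subgradient $m$ at $v$, that is, $\|m\|\le1$ and $m(v)=\|v\|_\infty$, such that $m(\nabla U_{w_1})=0$ and $m(g)\le\eta$. Letting $\eta\to0$, we find $(w,m)\in\mathcal M$ with $m(\Lambda\beta-u)\le0$.

By the minimax theorem, there is a probability measure $P$ on $\mathcal M$ such that $\bar m=\int m\,\d P$ satisfies
\begin{equation}\label{minimax}
\bar m(\Lambda\beta)\le\bar m(u)\qquad\text{for all }\beta\in\mathcal P .
\end{equation}

\emph{Step 2: $\bar m=0$.} Let $a=\bar m(u)$ and $F=a-\Lambda\bar m$. By \eqref{minimax}, $a\ge0$ and $F\ge0$ almost everywhere. Since $\int F\varphi^2=a\|\varphi\|_2^2-a\le0$, we have $F=0$ almost everywhere on $\{\varphi>0\}$. If $\bar m$ were negative and nonzero, $F$ would be strictly positive. So it suffices to show that $\bar m^+=0$.

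By the differentiation theorem for measures, $\bar m^+$-almost every $x$ satisfies
\begin{equation}\label{typical}
x\in A^+,\qquad\lim_{r\to0}\frac{\bar m^-(B_r(x))}{\bar m^+(B_r(x))}=0,\qquad\liminf_{r\to0}\frac{\bar m^+(B_r(x))}{r^3}>0 .
\end{equation}
For such $x$, let $M(r)\ge0$ be the mean of $F$ over $\partial B_r(x)$. By Newton's theorem, $M(r')-M(r)=\int_r^{r'}\bar m(B_s(x))s^{-2}\d s$. So for small $r$ the function $M$ is increasing, and
\begin{equation}\label{Mbound}
\int_0^r\bar m^+(B_s(x))\,\frac{\d s}{s^2}\le2M(r),\qquad\bar m^+(B_r(x))\le4rM(2r).
\end{equation}
The first bound shows that $\Lambda\bar m^+$ is finite $\bar m^+$-almost everywhere. Thus $\bar m^+$ is a countable sum of measures of finite energy, and it charges no set of zero capacity.

Outside a set of zero capacity, every point is an $L^2$-Lebesgue point of the precise representative of $\varphi\in H^1$, see \cite[Section 4.8]{EG92}. If $\bar m^+\ne0$, we can therefore fix such a point $x$ that satisfies \eqref{typical}. For some $w$, the function $u-U_w$ is maximal at $x$. By Newton's theorem, its mean over $\partial B_r(x)$ equals $\eps-\frac{2\pi}3r^2(\varphi(x)^2-\psi_w(x)^2+o(1))$. Hence $\varphi(x)\ge\psi_w(x)>0$, and the set $\{F>0\}$ has Lebesgue density zero at $x$.

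For almost every $r$, the Poisson--Green representation in $B_r(x)$ gives
$$
F\le CM(r)+\Lambda\big(\one_{B_r(x)}\bar m^-\big)\qquad\text{almost everywhere in }B_{r/2}(x).
$$
Integrate this over $B_{r/2}(x)\cap\{F>0\}$ and use \eqref{typical} and \eqref{Mbound}. It follows that the mean of $F$ over $B_{r/2}(x)$ is at most $o(M(r))+C\bar m^-(B_r(x))/r=o(M(2r))$. This mean is also at least $\frac78M(r/4)$. So $M(r/4)=o(M(2r))$, and $M$ vanishes at $0$ faster than any power. By \eqref{Mbound}, this contradicts the last condition in \eqref{typical}.

\smallskip
\emph{Step 3: the geometry of $\mathcal W$.} By Step 2, $\int m^+\d P=\int m^-\d P$, so this measure is carried by $A^+\cap A^-$. Hence there is $(w,m)\in\mathcal M$ with $m$ supported in $A^+\cap A^-$. For $x$ in its support let $\varsigma(x)$ be the sign of $u(x)-U_w(x)$, so that $m=\varsigma|m|$. There is $w'=w'(x)\in\mathcal W$ with $u(x)-U_{w'}(x)=-\varsigma(x)\eps$, that is,
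$$
\varsigma(x)\big(U_{w'}(x)-U_w(x)\big)=2\eps .
$$
For all $w_1,w_2\in\mathcal W$ we have $\|U_{w_1}-U_{w_2}\|_\infty\le2\eps$. This norm equals $\max_{r\ge0}\{U(r)-U(r+|w_1-w_2|)\}$, which is strictly increasing in $|w_1-w_2|$. Hence $|w-w'|=d:=\diam\mathcal W>0$, and $x$ is a maximum point of $\varsigma(x)(U_{w'}-U_w)$.

It follows that $\nabla U_w(x)=\nabla U_{w'}(x)$ and that $x$ lies on the line through $w$ and $w'$. It lies at or beyond $w'$ if $\varsigma(x)=1$, and at or beyond $w$ if $\varsigma(x)=-1$. In both cases $\varsigma(x)\nabla U_w(x)$ is a strictly positive multiple of $w-w'(x)$.

Let $w''$ be one of the points $w'(x)$. Since $|w'(x)-w''|\le d$, we have $(w-w'(x))\cdot(w-w'')\ge d^2/2$ for all $x$ in the support. Therefore $m(\nabla U_w)\cdot(w-w'')>0$, which contradicts $m(\nabla U_w)=0$.
\end{proof}

\begin{prop}\label{continuous}
The function $\kappa$ is continuous.
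\end{prop}

\begin{proof}
By its definition, $\kappa$ is nondecreasing and right-continuous. Suppose that $\kappa(\eps-)<\kappa(\eps)$. Then there are $\mu_n$ with $J(\mu_n)\to\kappa(\eps-)$ and $D(u_n)\to\eps$, where $u_n=\Lambda\mu_n$. By \eqref{hardy}, $I(\mu_n)$ is bounded.

Translate so that $u_n$ is maximal at the origin. Along a subsequence, $\sqrt{\mu_n}$ converges to some $\varphi\ge0$, weakly in $H^1$ and strongly in $L^4_{\rm loc}$. Then $u_n\to u=\Lambda\varphi^2$ locally uniformly, and $\|u_n\|_\infty\to u(0)$.

Every $\mu$ with $J(\mu)<\kappa(\eps)$ has $D(\Lambda\mu)\le\eps$. We apply this to two small perturbations of $\mu_n$. The first is $\mu_n^\tau$ with $\tau>1$ close to $1$. Since $U(x)\le\tau U(\tau x)$, we have $D(\Lambda\mu_n^\tau)\ge\tau\inf_w\sup_x(u_n-U_w)(x)$. So there are $\eta\in(0,\eps/2)$ and $w_n\in\R^3$ with
\begin{equation}\label{pert1}
u_n\le U_{w_n}+\eps-2\eta\qquad\text{for large }n .
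\end{equation}
The second is $(1-s)\mu_n+s\beta+s(1-\int\beta)\gamma_n$, where $\beta\in\mathcal P$ and $\gamma_n$ is the centered Gaussian law of variance $n$. By convexity of $I$, this raises $J$ by at most $C_\beta s$. So for every $\beta\in\mathcal P$ and all small $s>0$,
\begin{equation}\label{pert2}
\limsup_{n\to\infty}D\big((1-s)u_n+s\Lambda\beta\big)\le\eps .
\end{equation}

\emph{Case 1: $u(0)<\eps$.} For large $n$ and every $w$, there is $x$ with $U_w(x)-u_n(x)\ge D(u_n)$, and necessarily $|x-w|\le2/\eps$. Hardy's inequality gives $u_n(w)\le R^{-1}+C\mu_n(B_R(w))^{1/2}$ for all $R$. So for each $b>0$ there is $c_b>0$ such that $u_n(w)\ge b$ implies $u_n(x)\ge c_b$.

Suppose that $\eps\ge U(0)$. From $0\le u_n(x)\le U(0)-D(u_n)$ we get $\eps=U(0)$ and $\|u_n\|_\infty\to0$. Then $H(\mu_n)\to0$, and $\kappa(\eps-)\ge\rho\ge\kappa(\eps)$ by \eqref{kappaup}, a contradiction.

Suppose that $\eps<U(0)$, and take $b=(U(0)-\eps)/2$. Evaluating at $w$ if $u_n(w)<b$, and at $x$ otherwise, we get $D((1-s)u_n)\ge\min\{\eps+b,\,D(u_n)+sc_b\}$. This contradicts \eqref{pert2} with $\beta=0$.

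\smallskip
\emph{Case 2: $u(0)\ge\eps$.} Now $\varphi\ne0$, so $u(x)\ge c/(1+|x|)$. By \eqref{pert1}, the sequence $w_n$ is bounded, and $u_n\le\eps-\eta$ outside a fixed ball. Locally uniform convergence therefore gives $D(u)\ge\eps$. If $w$ is a limit point of $(w_n)$, then $u-U_w\le\eps-2\eta$, so $U_w-u\ge\eps$ somewhere. Hence $\eps<U(0)$.

Fix $\beta$ and a small $s$, and consider nearly optimal centers in \eqref{pert2}. Along a subsequence they converge or tend to infinity. Accordingly, one of the following holds:
\begin{enumerate}
\item[(a)] $\|(1-s)u+s\Lambda\beta-U_w\|_\infty\le\eps$ for some $w$;
\item[(b)] $(1-s)u(0)+s\Lambda\beta(0)\le\eps$ and $U(0)<2\eps$.
\end{enumerate}
For (b) we have evaluated at the origin and at the escaping centers.

Assume first that $u(0)=\eps$ and $U(0)<2\eps$. The closed set $\mathcal C=\{u\le U(0)-\eps\}$ does not contain the origin. If $\beta$ has small mass and is concentrated close enough to the origin, then $\Lambda\beta<u$ on $\mathcal C$ and $\Lambda\beta(0)>\eps$. So (b) fails. For every $w$ we have $u-U_w<\eps$ everywhere, hence $U_w-u\ge\eps$ at some point, and this point lies in $\mathcal C$. So (a) fails too, a contradiction.

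In the remaining case (b) fails for small $s$. Thus (a) holds for every $\beta\in\mathcal P$ and all small $s>0$. In particular $D(u)=\eps$, and we have a contradiction to Lemma~\ref{nomax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iii) is contained in Proposition~\ref{thin}. By Propositions~\ref{fixed} and \ref{continuous}, $-\frac1t\log\Ph_t\{D_t>\eps\}\to\kappa(\eps)$ for every $\eps$. The convergence is locally uniform in $\eps$, since the functions are monotone and the limit is continuous.

Now let $\eps\to0$ or $\eps\to\infty$, and let $t=t(\eps)$ grow so fast that $t\eps^2\to\infty$ and $-\log\Ph_t\{D_t>\eps\}\sim t\kappa(\eps)$. Propositions~\ref{thin} and \ref{wide} then give (ii).

For (i), take any sequence with $t\ge1$ and $t\eps^2\to\infty$. We may assume that $\eps$ converges in $[0,\infty]$. If the limit is positive and finite, use the locally uniform convergence. Otherwise combine (ii) with Proposition~\ref{thin} or Proposition~\ref{wide}.
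\end{proof}

\begin{proof}[Proofs of Theorem \ref{loglip} and Corollary \ref{gauss}]
The limit statements of Theorem~\ref{loglip} are Propositions~\ref{thin}, \ref{fixed} and \ref{wide}. By the same subsequence argument, they show that
$$
\frac{-\log\Ph_t\{D^*_t>\eps\}}{t\eps\log(1+\eps)}
$$
is bounded away from $0$ and $\infty$ for $t\ge1$ and $t\eps^2\ge K_0$, if $K_0$ is large. This is \eqref{bennett} in that range. For $t\eps^2<K_0$ the upper bound is trivial, and the lower bound follows by increasing $\eps$ to $\sqrt{K_0/t}$. Corollary~\ref{gauss} follows in the same way from Theorem~\ref{main}.
\end{proof}

\end{document}
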